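# Full Rate Coverage in Downlink Poisson HetNets, and the Limits of Interference Coordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** In heterogeneous networks (HetNets) with Poisson base stations and users, known offloading and interference coordination schemes leave a positive fraction of users below any rate threshold $\tau>0$. We determine whether this is avoidable. First, we construct a scheme based on multi-level offloading, power control and successive interference cancellation that gives *every* user of the infinite network a common positive rate. It works with static Rayleigh fading, noise, finite mean power, one antenna and no data sharing, and its rate has the optimal order in the user density. Then, we optimize over all schemes that use linear precoding, scheduling, power control and local offloading but treat interference as noise. For any number of antennas, their best outage probability is $\exp(-e^{\Theta(1/\tau)})$ as $\tau\to0$, and it is never zero.

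**Index Terms:** Heterogeneous networks, offloading, interference nulling, interference cancellation, rate coverage probability, stochastic geometry.

## I. Introduction

Operators meet growing demand by overlaying macro base stations (BSs) with pico-BSs. The resulting HetNets are irregular and are commonly modeled by Poisson point processes (PPPs). Their weakest users lie in crowded cells, in coverage holes or close to strong interferers. Offloading, almost blank subframes (ABS) and interference nulling (IN) all aim to help these users. Success is measured by the rate coverage probability, the fraction of users whose rate reaches a threshold $\tau$ [1], [2]. In the analysis of Wu, Cui and Clerckx [1], the outage probability vanishes as a power of $\tau$ set by the antenna numbers, and IN is tuned to balance the exponents of different user types. Power laws also govern the user-centric IN of [3]. These works do not say how small coordination can make the outage probability, or whether it can reach zero.

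Earlier results suggest that it cannot, because a PPP contains arbitrarily large holes and crowds. Power control alone cannot meet fixed SINR targets for all users of a Poisson downlink [4]. Feng and Baccelli [5] obtain guarantees for all links under spatial regulation, which bounds holes and crowds. They show that such guarantees do not exist for Poisson networks in their fixed-power model. The recent extensions to scheduling [6] and to successive interference cancellation (SIC) [7] also require regulation. For unregulated networks, the analyses of interference decoding in [8], [9] and of power control in [10] concern a typical link. Doubly logarithmic factors appear in the multi-scale scheduling results of Halldórsson and Tonoyan [11], which concern given finite sets of links without cancellation.

In this paper, we first show that full coverage is possible in the unregulated Poisson model. Theorem 1 gives all users a rate proportional to the number of BSs per user, as if every cell had the mean load. Next, Theorem 2 solves the low-rate optimization problem, up to a constant in the inner exponent, for the whole class of schemes that contains biased association, ABS and IN. Their optimal outage probability is doubly exponentially small in $1/\tau$, but positive. Finally, we compare the two classes. To our knowledge, Theorem 1 is the first rate guarantee for all users of a Poisson cellular network with static fading and no data sharing.

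The construction borrows several classical ideas: decoding strong interference [12], randomly shifted boundaries [13], hierarchies of sparse defects [14], and load balancing over dyadic squares [15]. Its new element is a power profile that lets infinitely many nested high-rate transmissions coexist at a summable cost.

## II. System Model

### A. Downlink Two-Tier Heterogeneous Networks

We use the network of [1]. The BSs of tier $j\in\{1,2\}$ form a PPP of density $\lambda_j$ in $\mathbb R^2$. They have $N_j\ge1$ antennas and path loss exponent $\alpha_j>2$. Single-antenna users form a PPP of density $\lambda_u$, and the three processes are independent. The channel from a tier-$j$ BS $b$ to a user $u$ is
$$\mathbf g_{ub}=|u-b|^{-\alpha_j/2}\mathbf h_{ub},$$
where the $\mathbf h_{ub}\sim\mathcal{CN}(\mathbf 0,\mathbf I_{N_j})$ are independent and constant in time. The noise power is $\sigma^2\ge0$, and the bandwidth is one.

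### B. User Association and Transmission Schemes

A *scheme* shares time among *modes* $t\in[0,1]$, each of which is a set of streams. A stream $s$ has one BS $b_s$, one user, a precoder $\mathbf f_s$, a rate $R_s$ and its own Gaussian codebook. A user has at most one stream per mode, but may be served by different BSs in different modes. No data is shared between BSs.

Let $Y_{us}=|\mathbf g_{ub_s}^\dagger\mathbf f_s|^2$. User $u$ can successively decode a finite list of streams $s_1,\dots,s_m$ if
$$R_{s_i}\le\log_2\Big(1+\frac{Y_{us_i}}{\sigma^2+\sum_{s\notin\{s_1,\dots,s_i\}}Y_{us}}\Big),\qquad i=1,\dots,m.\tag{1}$$
A stream is *delivered* if it ends such a list at its own user. A scheme *treats interference as noise* (TIN) if it uses only lists of length one.

Schemes may depend measurably on the whole network and on auxiliary randomness. We require that the network together with its modes be stationary. We also require that the time-averaged power of a typical tier-$j$ BS have mean at most $P_j>0$.

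Let $\Pr^0$ be the law seen from the typical user, and let $\Delta_u$ be the supremum of the distances from $u$ to the BSs that serve it. A scheme has *local offloading*, with parameters $\gamma\in(0,1]$ and $C_0$, if
$$\Pr{}^0(\Delta_u>r)\le C_0e^{-r^\gamma}\quad\text{for all }r>0.\tag{2}$$
Biased association satisfies (2), as do the schemes constructed below.

### C. Performance Metric

The rate $R(u)$ is the integral over $t$ of the rate of the stream delivered to $u$. The rate coverage probability is $\mathcal R(\tau)=\Pr^0(R(u)\ge\tau)$, and the outage probability is $1-\mathcal R(\tau)$. Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. Multi-Level Offloading with Interference Cancellation

A hole or crowd with $n$ excess users has probability at most about $e^{-cn}$. It is therefore exponentially far from comparable ones, which leaves room for a stream of rate proportional to $n$. However, this stream jams a large region. That region contains smaller holes and crowds with the same need, and the nesting has unbounded depth. Silencing the region would cost a fixed fraction of time at every depth.

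We avoid silencing it. Users close to the stream decode it, and distant users ignore it. In the annulus between them, all weaker streams raise their power above it. Only users near the two boundary circles suffer, and these circles move randomly over time.

### A. Scheme Description

The scheme uses one tier $j$ and only the first antenna of each BS. Write $\alpha=\alpha_j$. Measure lengths in units of $\lambda_j^{-1/2}$ and powers in units of $\sigma^2\lambda_j^{-\alpha/2}$, or in any unit if $\sigma=0$. Then the BS density is one and the noise power is at most one. Put $\mu=\lambda_u/\lambda_j$ and $\nu=\lceil\mu\rceil$.

**1) Parameters.** Let
$$\eta=\min\{1,(\alpha-2)/3\},\qquad a=10/\eta,\qquad d=\lceil\alpha(a+2)\rceil+15,$$
and let $G$ be the least power of two with $G\ge2d$. For each *level* $k\ge0$, set
$$n_k=n_0G^k,\quad x_k=2^{n_k},\quad L_k=x_k^d,\quad M_k=x_k^5,\quad w_k=x_k^a.$$
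Here $n_0$ is a power of two, sufficiently large in terms of $\alpha$ alone. The design parameter is an integer $A\ge A_0(\alpha)$, with $A_0$ given by Lemma 1.

**2) Anchors.** Take a uniformly positioned nested dyadic grid, independent of the network. Its squares of side $n_k$ and $L_k$ are the level-$k$ *tiles* and *blocks*. In each unit square that contains a BS, the lexicographically first BS is the *anchor*. Only anchors transmit. A tile is *full* if at least half of its unit squares have anchors. A level-$k$ block is *admissible* if all its level-$k$ tiles are full.

For a user $u$ and a unit square $z$, let $\xi_{uz}$ be the first fading coefficient between $u$ and the anchor of $z$. If $z$ has no anchor, let $\xi_{uz}$ be an independent auxiliary $\mathcal{CN}(0,1)$ variable. The user is *$k$-eligible* if both of the following hold:

- **(E1)** For every $z$, $|\xi_{uz}|^2\le n_k^2\ln(e+\operatorname{dist}(u,z))$.
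- **(E2)** For every $l\ge k$, each level-$l$ tile within distance $L_l$ of $u$ has fewer than $n_l$ unit squares with $|\xi_{uz}|^2<1/x_l$.

**3) Offloading.** Initially all users are waiting. At stage $k=0,1,\dots$, each admissible level-$k$ block accepts its waiting $k$-eligible users in lexicographic order, up to a quota of $\nu An_k$. These users have *level $k$*. The others keep waiting.

**4) Transmission.** Color the level-$k$ blocks with four colors according to their position in the parent square of side $2L_k$. For each level $k$, a mode draws four variables, uniformly and independently of all other draws:

- a color;
- an index in $\{1,\dots,\nu An_k\}$;
- a number $U_k\in[0,1]$;
- a radius $\rho_k\in[x_k^{a+1},2x_k^{a+1}]$.

In each block of the drawn color, the accepted user with the drawn index, if there is one, gets a stream of rate $n_k$. It is sent by an anchor of that user's level-$k$ tile, selected uniformly by means of $U_k$.

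The *annulus* of a level-$k$ stream sent from $b$ is $\{y:\rho_k<|y-b|\le x_k^3\rho_k\}$. Let $B_k(y)=M_k$ if $y$ lies in a level-$k$ annulus, and $B_k(y)=1$ otherwise. A level-$k$ stream sent from $b$ has power
$$p_kB_{>k}(b),\qquad\text{where }p_k=x_k^3\rho_k^\alpha\text{ and }B_{>k}=\prod_{l>k}B_l.\tag{3}$$
The parameters satisfy
$$p_k\le x_k^{d-12},\qquad x_k^3\rho_k+w_k<L_k/3,\qquad L_k\le x_{k+1}^{1/2}<w_{k+1},\qquad\prod_{i\le k}M_i\le M_k^2=w_k^\eta.\tag{4}$$

**5) Decoding.** A level-$l$ stream sent from $b$ *encloses* $u$ if $|u-b|\le\rho_l$. A scheduled level-$k$ user decodes the enclosing streams of levels above $k$, from the highest down, and then decodes its own stream.

### B. Distribution of the Level and of the Transmit Power

**Lemma 1.** There are $\theta,A_0>0$, depending only on $\alpha$, such that the following hold for all integers $A\ge A_0$.

1. $\varepsilon_k:=3e^{-\theta An_k}+2^{-n_k^{3/2}}\le L_{k+1}^{-4}$.
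2. The typical user is still waiting after stage $k$ with probability at most $4\nu\varepsilon_k/\mu$.
3. For $k\ge1$, a level-$k$ block accepts on average at most $4\nu L_k^{-2}$ users.

*Proof:* See Appendix A. ∎

In particular, almost surely every user has a finite level. A level-$k$ user has $\Delta_u\le\sqrt2n_k$. Hence $\Delta_u$ has an exponential tail, and (2) holds with $\gamma=1/2$ and a $C_0$ that does not depend on $A$.

**Lemma 2.** Almost surely, in almost every mode, the products in (3) and the decoding lists are finite. The mean power per BS is at most $2L_0$. If only levels up to $k$ transmit, no BS ever exceeds power $L_k$.

*Proof:* Fix a unit square $z$ and a random mode. Let $J$ be the largest $k\ge1$ such that the level-$k$ block containing $z$, or one of its eight neighbors, carries a stream. Put $J=0$ if there is no such $k$. By Lemma 1, this event has probability at most $36L_k^{-2}$ at level $k$, so $J<\infty$ almost surely.

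By (4), no stream of level above $J$ is sent from $z$, encloses a point of $z$, or has an annulus meeting $z$. The anchor of $z$ therefore emits at most $M_J^2\sum_{k\le J}p_k\le L_J$. The mean of $L_J$ is at most $L_0+36\sum_{k\ge1}L_k^{-1}\le2L_0$. ∎

We keep the network silent in the exceptional null set of modes.

## IV. Rate Coverage Probability Analysis

### A. Decoding Probability of a Scheduled User

**Lemma 3.** Almost surely, the stream of every user is delivered in at least half of the modes in which that user is scheduled. This remains true if any levels other than the user's own are switched off, together with their annuli.

*Proof:* See Appendix B. ∎

A level-$k$ user is scheduled in a fraction $1/(4\nu An_k)$ of the modes, at rate $n_k$. Lemma 3 thus gives a bound that does not depend on the level:
$$R(u)\ge\frac1{8\nu A}.\tag{5}$$

### B. Rate Coverage Probability

**Theorem 1 (Full coverage).** For each $\alpha>2$ there is $c(\alpha)>0$ with the following property. For either tier $j$, there is a scheme with local offloading under which, almost surely, every user has rate at least
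$$\tau_j=c(\alpha_j)\,\min\Big\{1,\frac{\lambda_j}{\lambda_u}\Big\}\,\min\Big\{1,\frac{P_j\lambda_j^{\alpha_j/2}}{\sigma^2}\Big\}.$$
The last factor is one if $\sigma=0$. In particular, $\mathcal R(\tau)=1$ for all $\tau\le\tau_j$.

*Proof:* Take $A=A_0$. Run the scheme for a fraction $\min\{1,P_j\lambda_j^{\alpha_j/2}/(2L_0\sigma^2)\}$ of the time, and keep the network silent otherwise. Lemma 2 gives the power constraint. Since $1/\nu\ge\frac12\min\{1,\lambda_j/\lambda_u\}$, Lemma 1 and (5) give the claim with $c=1/(32A_0L_0)$. ∎

The dependence on the user density cannot be improved.

**Proposition 1.** Let $\sigma>0$. There is a constant $g_0$, independent of $\lambda_u$, such that every scheme with $\mathcal R(\tau)=1$ satisfies
$$\tau\le\frac2{\lambda_u}\sum_j\lambda_jN_j\log_2(1+P_jg_0/\sigma^2).$$

*Proof:* Choose $g_0$ so that at least half of the users have $\sup_b\|\mathbf g_{ub}\|^2\le g_0$. The sum capacity of a broadcast channel with single-antenna users and power $p$ is the maximum of $\log_2\det(\mathbf I+\sigma^{-2}\sum_uq_u\mathbf g_u\mathbf g_u^\dagger)$ over $q_u\ge0$ with $\sum_u q_u\le p$ [16]. So even without other BSs, a tier-$j$ BS delivers at most $N_j\log_2(1+pg_0/\sigma^2)$ to those users. By stationarity, the rate they receive per unit area equals the rate sent to them per unit area. Jensen's inequality completes the proof. ∎

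Unbounded peak power is necessary for full coverage when $\sigma>0$, since $\sup_b\|\mathbf g_{ub}\|^2$ is arbitrarily small with positive probability. Under a peak limit, the scheme still has a diversity order that grows without bound as $\tau\to0$.

**Corollary 1.** Let $\sigma>0$ and $\tau\le1/(8\nu A_0)$, and replace the mean power constraint by a peak constraint $P$. For all sufficiently large $P$, some scheme has
$$1-\mathcal R(\tau)\le P^{-c'(\alpha)/(\nu\tau)}.$$

*Proof:* Take $A=\lfloor1/(8\nu\tau)\rfloor\ge1/(16\nu\tau)$. In normalized units, use only the levels up to the largest $k$ with $L_k\le P$. Lemma 2 gives the peak constraint, and (5) holds for all users of these levels. Since $P<L_{k+1}=2^{dGn_k}$, Lemma 1 bounds the outage probability by a constant times $P^{-\theta A/(dG)}$ for large $P$. Halving the exponent absorbs the constant and the change of units. ∎

## V. Rate Coverage Probability Optimization without Cancellation

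We now optimize over TIN schemes. This class includes IN, coordinated beamforming, multi-user precoding, ABS, frequency reuse, power control and load-aware association.

### A. Limits of Linear Precoding

Let $N=\max_jN_j$, $\bar\alpha=\max_j\alpha_j$ and $K_0=2N(4N+9)$. In a given mode, write $b_u$ and $\mathrm{SIR}_u$ for the serving BS and the signal-to-interference ratio of $u$. Put $X_u=\log_2(1+\mathrm{SIR}_u)$, with $X_u=0$ if $u$ is not scheduled. Every TIN scheme satisfies $R(u)\le\int X_u\,dt$.

**Lemma 4.** Let $\mathcal U$ and $\mathcal B$ be sets of at most $Z$ users and at most $Z$ BSs, chosen independently of the fading, with $Z$ sufficiently large. With probability at least $1-Z^{-2}$, the following hold simultaneously for all modes, for the users of $\mathcal U$ served from $\mathcal B$.

1. Among any $K_0$ users with $\mathrm{SIR}\ge1$, there are two, $u\ne v$, with
$$\mathrm{SIR}_u\,\mathrm{SIR}_v\le r^{4\bar\alpha}Z^{4N+9}.$$
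Here $r\ge1$ is any number such that the four distances between $\{u,v\}$ and $\{b_u,b_v\}$ lie in $[1/r,r]$.
2. Consider a disc whose concentric double contains no BS. For $0<s\le1$, at most $Cs^{-2}\ln Z$ users in this disc have $\mathrm{SIR}\ge s$.

*Proof:* See Appendix C. ∎

**Lemma 5.** Under (2), there is $R_0$ such that $\int\Pr^0(X_u>R)\,dt\le C2^{-cR}$ for all $R\ge R_0$. The constants do not depend on the scheme, given $(\gamma,C_0)$.

*Proof:* See Appendix D. ∎

### B. Optimal Outage Probability When $\tau\to0$

Let $\mathcal O^*(\tau)$ be the infimum of $1-\mathcal R(\tau)$ over all TIN schemes that satisfy (2) with given parameters $(\gamma,C_0)$.

**Theorem 2 (Optimal outage without cancellation).** There are $c,C>0$, depending only on the network parameters, such that the following hold.

1. For every $(\gamma,C_0)$ and all sufficiently small $\tau$,
$$\mathcal O^*(\tau)\ge\exp(-e^{C/\tau}).$$
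This holds even without noise or power constraints. By monotonicity, $\mathcal O^*(\tau)>0$ for every $\tau>0$.
2. For $\gamma=1/2$, sufficiently large $C_0$ and all sufficiently small $\tau$,
$$\mathcal O^*(\tau)\le\exp(-e^{c/\tau}).$$

*Proof:* For the first part, see Appendix E. For the second, use the offloading of Section III with $A=A_0$. In each mode, activate just one level, chosen uniformly from $\{0,\dots,D-1\}$. No stream is then canceled, so this is a TIN scheme.

Share time with silence as in Theorem 1. By Lemma 3, every user of level below $D$ receives rate at least $c_0/D$, for a constant $c_0>0$. By Lemma 1, the remaining users have probability at most $(4\nu/\mu)2^{-4dn_0G^D}$. Take $D=\lfloor c_0/\tau\rfloor$. ∎

## VI. Rate Coverage Probability Comparison

The table summarizes the behavior for small $\tau$.

| Scheme | Outage probability |
|---|---|
| Biased association with IN, as analyzed in [1] | a power of $\tau$ |
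| Best TIN scheme with local offloading | $\exp(-e^{\Theta(1/\tau)})$ |
| Multi-level offloading with SIC | $0$ |

The second row is attained with one antenna, using only offloading, blanking and power control. Thus IN and additional antennas can change only the constant in the inner exponent. Cancellation removes outage altogether, using the same offloading.

These are statements about fundamental limits. The constants are very small and have not been optimized. The scheme needs perfect cancellation and long schedules. Theorem 2 does not cover joint transmission, symbol extensions, structured codes or offloading that violates (2).

## VII. Conclusions

We showed that a Poisson HetNet can guarantee a positive rate to all of its users, although its holes, loads and fades are unbounded. The guaranteed rate has the optimal order in the user density. We also showed that linear interference coordination with local offloading cannot give such a guarantee, and that its optimal outage probability is doubly exponential in $1/\tau$. The exact largest rate with full coverage remains open.

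## Appendix

### A. Proof of Lemma 1

Condition on the grid. The arrays $(\xi_{uz})_z$ are independent marks of the users, and they are independent of the BS positions.

**Local failures.** Condition (E1) fails with probability at most
$$\sum_z(e+\operatorname{dist}(u,z))^{-n_k^2}\le Ce^{-n_k^2}.$$
Condition (E2) fails with probability at most $\sum_{l\ge k}9L_l^2(n_l^2/x_l)^{n_l}$. For large $n_0$, a user is therefore ineligible with probability at most $q_k=2^{-n_k^2/2}$.

Unit squares have anchors independently, with probability $1-1/e$. By Hoeffding's inequality, a level-$k$ tile fails to be full with probability at most $e^{-n_k^2/30}$. So a level-$k$ block is inadmissible with probability at most $e^{-n_k^2/40}$.

**Recursion.** For a level-$k$ block, let $\nu W_k$ and $\nu W_k'$ be its numbers of waiting users before and after stage $k$. Let $\nu V_k$ be its number of users that are not $k$-eligible. These variables depend only on the BSs and marked users in the block, so they are independent across level-$k$ blocks. Moreover, $W_{k+1}$ is the sum of $W_k'$ over the sub-blocks, and in an admissible block
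$$W_k'\le\max\{V_k,\,W_k-An_k\}.$$

Set $\theta=1/(4L_0^2)$ and $\theta_k=\theta(1+2^{-k})$. We show by induction that $\mathrm Ee^{\theta_kW_k}\le3$ for every block. For $k=0$, the variable $\nu W_0$ is Poisson with mean $\mu L_0^2$, so $\mathrm Ee^{\theta_0W_0}\le e^{2\theta_0L_0^2}=e$.

Assume the claim at level $k$. Then
$$\mathrm Ee^{\theta_{k+1}W_k'}-1\le\mathrm E\big[e^{\theta_{k+1}W_k};\text{inadmissible}\big]+3e^{-\theta An_k}+\big(\mathrm Ee^{\theta_{k+1}V_k}-1\big).$$
We have $1-\theta_{k+1}/\theta_k\ge2^{-k-2}$ and $2^k\le n_k^{1/4}$. Hölder's inequality thus bounds the first term by $3\exp(-n_k^{7/4}/160)$. The variable $\nu V_k$ is Poisson with mean at most $\mu L_k^2q_k$, so the last term is at most $2L_k^2q_k$. For large $n_0$, these two bounds sum to at most $2^{-n_k^{3/2}}$. Hence
$$\mathrm Ee^{\theta_{k+1}W_k'}\le1+\varepsilon_k.\tag{6}$$

Choose $n_0\ge(5dG)^2$, and then $A_0=\lceil5dG/\theta\rceil$. This gives $\varepsilon_k\le4L_{k+1}^{-5}\le L_{k+1}^{-4}$. By independence,
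$$\mathrm Ee^{\theta_{k+1}W_{k+1}}\le(1+\varepsilon_k)^{L_{k+1}^2}\le3,$$
which closes the induction.

Finally, (6) gives $\mathrm EW_k'\le\varepsilon_k/\theta\le4L_k^2\varepsilon_k$. Multiplying by $\nu/(\mu L_k^2)$ gives the second claim. Summing over sub-blocks gives $\mathrm EW_{k+1}\le4L_{k+1}^2\varepsilon_k\le4L_{k+1}^{-2}$, and hence the third. ∎

### B. Proof of Lemma 3

Let $u$ have level $k$. Condition on all colors and indices, chosen so that $u$ is scheduled. This fixes the tiles that carry streams.

Call a level-$l$ stream *near* if its tile is at distance less than $L_l/3$ from $u$, and *far* otherwise. Active level-$l$ tiles are at least $L_l$ apart, so each level has at most one near stream. At level $k$, it is the stream of $u$. For a stream sent from $b$, write $\xi$ for its fading coefficient at $u$.

**1) A good event.** Consider the following conditions:

- **(G1)** Every near stream has $|u-b|\ge1$.
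- **(G2)** Every near stream of level $l\ge k$ has $|\xi|^2\ge1/x_l$.
- **(G3)** For every near stream of level $l>k$, the distance $|u-b|$ differs by at least $w_l$ from both $\rho_l$ and $x_l^3\rho_l$.

The anchor of a level-$l$ stream is uniform among at least $n_l^2/2$ anchors, and at most nine of these are within unit distance of $u$. So at level $l$, (G1) fails with probability at most $18/n_l^2$. By (E2), (G2) fails with probability at most $2/n_l$. Since $\rho_l$ is independent of the anchor, (G3) fails with probability at most $4/x_l$.

For large $n_0$, these probabilities sum over all levels to at most $1/2$. We show that (G1)–(G3) imply delivery.

**2) Comparison of powers.** Write $\beta_i=B_{>i}(u)$, which is nonincreasing in $i$ and at least one. By (G3) and (4), for $l>k$ we have $B_l(y)=B_l(u)$ whenever $|y-u|<w_l$. For $i\ge k$ and $|y-u|\ge1$, it follows that
$$B_{>i}(y)\le\beta_i\prod_{l>i:\ w_l\le|y-u|}M_l\le\beta_i|y-u|^\eta.\tag{7}$$
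If $|y-u|\le L_i$, then $B_{>i}(y)=\beta_i$.

By (E1), $|\xi|^2\le Cn_k^2|u-b|^\eta$ for every stream. For a near stream of level $l\ge k$, (E1) also gives $|\xi|^2\le x_l$, so its received power is
$$Y=p_l\beta_l|\xi|^2|u-b|^{-\alpha},\qquad x_l^{-1}\le|\xi|^2\le x_l.\tag{8}$$

**3) Undecoded interference.** There are three kinds of undecoded streams. Recall that $\alpha-2\eta\ge2+\eta$.

*Levels below $k$.* An anchor $b$ sends these with total power at most $M_k^2B_{>k}(b)\sum_{i<k}p_i\le x_k^{21/2}B_{>k}(b)$. There is at most one anchor per unit square. By (G1) and (7), they contribute at most
$$Cn_k^2x_k^{21/2}\beta_k\sum_{b:\,|u-b|\ge1}|u-b|^{-2-\eta}\le x_k^{11}\beta_k.$$

*Far streams of level $l\ge k$.* Their anchors are at least $L_l$ apart, and at least $L_l/3$ from $u$. By (7) and (4), they contribute at most $Cn_l^2p_lL_l^{-2}\beta_l\le\beta_k/x_l$.

*A near stream of level $l>k$ that does not enclose $u$.* If $u$ is in its annulus, (8) gives
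$$Y\le x_l^4\beta_l=B_l(u)\beta_l/x_l\le\beta_k/x_l.$$
If $u$ is beyond the annulus, then $Y\le x_l^{4-3\alpha}\beta_l\le\beta_k/x_l$.

Including the noise, the total undecoded power is therefore at most $x_k^{12}\beta_k$.

**4) Successive decoding.** Enclosing streams are near, by (4). Consider an enclosing stream of level $l>k$. By (8), its received power is at least $x_l^2\beta_l$. Since $B_l(u)=1$, we have $\beta_i\le M_{l-1}^2\beta_l$ for $k\le i<l$.

Once the higher enclosing streams have been removed, (G1), (8) and (4) bound everything else by
$$x_k^{12}\beta_k+\sum_{k\le i<l}p_ix_i\beta_i\le\big(x_{l-1}^{12}+2x_{l-1}^{d-11}\big)x_{l-1}^{10}\beta_l\le L_{l-1}\beta_l\le x_l\beta_l.$$
The SINR of this stream is thus at least $x_l=2^{n_l}$, so (1) holds for it.

Finally, the stream of $u$ has $|u-b|\le\sqrt2n_k\le\rho_k/x_k^a$. By (8), its received power is at least $x_k^{2+a\alpha}\beta_k\ge x_k^{22}\beta_k$. Its SINR exceeds $x_k$, so it is delivered.

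Switching off other levels affects none of these estimates. ∎

### C. Proof of Lemma 4

**1) Streams of one BS.** Take finitely many streams of one BS, and let $\mathbf Q=\sum_u\mathbf f_u\mathbf f_u^\dagger$. Write $\mathbf g_u$ for the channel from this BS to $u$. By the Cauchy–Schwarz inequality,
$$\frac{\mathrm{SIR}_u}{1+\mathrm{SIR}_u}\le\frac{|\mathbf g_u^\dagger\mathbf f_u|^2}{\mathbf g_u^\dagger\mathbf Q\mathbf g_u}\le\mathbf f_u^\dagger\mathbf Q^+\mathbf f_u.$$
The right sides sum to $\operatorname{rank}\mathbf Q\le N$; this is the user capacity bound of [17]. Hence, for $s\le1$, a BS serves at most $2N/s$ users with $\mathrm{SIR}\ge s$.

**2) Leakage.** Put $H^2=12\ln Z$. Since $\Pr(\|\mathbf h\|^2>y)\le2^Ne^{-y/2}$, all vectors $\mathbf h_{ub}$ with $u\in\mathcal U$ and $b\in\mathcal B$ have norm at most $H$, except with probability $Z^{-3}$.

Fix $K$ and $\epsilon\le1/2$. Consider the event that there exist distinct users $u_1,\dots,u_K$, distinct BSs $b_1,\dots,b_K$ and unit vectors $\mathbf e_1,\dots,\mathbf e_K$ such that $|\mathbf h_{u_ib_l}^\dagger\mathbf e_l|\le\epsilon$ for at least $K(K-1)/4$ ordered pairs $i\ne l$.

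Replace each $\mathbf e_l$ by a point of an $(\epsilon/H)$-net of the unit sphere, which has size at most $(3Z/\epsilon)^{2N}$. For fixed choices, the $K(K-1)$ inner products are independent $\mathcal{CN}(0,1)$ variables. Each has modulus at most $2\epsilon$ with probability at most $4\epsilon^2$. So this event and the norm bound occur together with probability at most
$$\Big[Z^2(3Z/\epsilon)^{2N}(64\epsilon^2)^{(K-1)/4}\Big]^K.$$
For large $Z$, the bracket is at most $1/Z$ in each of two cases:

- **(a)** $K=4N+9$ and $\epsilon=Z^{-N-2}$;
- **(b)** $K\ge C\ln Z$ and $\epsilon=1/16$.

With probability at least $1-Z^{-2}$, the norm bound holds and none of these events occurs.

For scheduled users, define $\ell_{uv}=|\mathbf h_{ub_v}^\dagger\mathbf f_v|^2/\|\mathbf f_v\|^2$. In cases (a) and (b), any $K$ users with distinct serving BSs then include more than $K(K-1)/4$ unordered pairs with both $\ell_{uv}>\epsilon^2$ and $\ell_{vu}>\epsilon^2$.

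**3) First claim.** By step 1, the $K_0$ users include $4N+9$ with distinct BSs. Take a pair given by case (a), and keep only the interference between its two streams. The transmit powers cancel in the product, so
$$\mathrm{SIR}_u\,\mathrm{SIR}_v\le r^{4\bar\alpha}H^4\epsilon^{-4}\le r^{4\bar\alpha}Z^{4N+9}.$$

**4) Second claim.** Take $K$ users in the disc with distinct BSs and $\mathrm{SIR}\ge s$. Let $q_v$ be $\|\mathbf f_v\|^2$ times the path gain from $b_v$ to the center of the disc. The path gain from $b_v$ to any user in the disc is within a factor $2^{\bar\alpha}$ of that to the center. Therefore
$$\sum_{v\ne u}\ell_{uv}\,q_v/q_u\le4^{\bar\alpha}H^2/s.$$
Sum over $u$, and apply the arithmetic–geometric mean inequality to each pair. If $K$ falls under case (b), we obtain
$$\frac{K(K-1)}{512}\le\frac{4^{\bar\alpha}H^2K}{s}.$$
So $K\le Cs^{-1}\ln Z$ in all cases. Step 1 adds a factor $2N/s$. ∎

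### D. Proof of Lemma 5

Take a square $S$ of large side $y$. Discard its users that have $\Delta_u>y$ or a BS within distance $1/y$. By (2), their expected number is bounded as $y\to\infty$.

Apply Lemma 4 with $Z=y^3$ to the users of $S$ and the BSs of the concentric square of side $3y$. Except with probability $2y^{-6}$, both sets have at most $Z$ elements and the conclusions hold. The first claim with $r=3y$ then shows that, in each mode, fewer than $K_0$ of the remaining users have $\mathrm{SIR}>y^C$.

By the Cauchy–Schwarz inequality, the exceptional event adds at most $Cy^2\cdot y^{-3}$ to the expected count. Thus $S$ contains a bounded expected number of users with $\mathrm{SIR}>y^C$. By stationarity, $\int\Pr^0(\mathrm{SIR}_u>y^C)\,dt\le Cy^{-2}$. ∎

### E. Proof of the First Part of Theorem 2

We find a nested chain of holes. Each hole needs a high SIR for a certain fraction of the time, and only boundedly many can have it at once.

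Let $\lambda=\lambda_1+\lambda_2$ and $D=\lceil C_2/\tau\rceil$, where $C_2\ge1$ is fixed in step 4. All estimates are for sufficiently small $\tau$, that is, for large $D$. For $1\le k\le D$, put
$$\kappa_k=D^{10}2^{k-1},\qquad r_k=e^{(2\pi\lambda+1)\kappa_k}.$$
Also put
$$m=\kappa_D^3,\qquad\Delta=\kappa_D^{2/\gamma},\qquad Z=e^{D^3}.$$
Choose $C_1$, independent of $D$, so that $T_k=C_1\kappa_k$ satisfies
$$2^{T_k}-1\ge(3r_k)^{4\bar\alpha}Z^{4N+9}.\tag{9}$$
Let $\Omega$ be the disc of radius $3r_D$ about the origin.

**1) A tree of holes.** A point of the lattice $5\sqrt{\kappa_k}\,\mathbb Z^2$ centers a *rank-$k$ cluster* if it has no BS within distance $2\sqrt{\kappa_k}$ and at least $\lceil\lambda_u\kappa_k\rceil$ users within distance $\sqrt{\kappa_k}$. The cluster consists of the nearest $\lceil\lambda_u\kappa_k\rceil$ users. For fixed $k$, these events are independent, and each has probability at least $\frac12e^{-4\pi\lambda\kappa_k}$.

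An annulus with radii $r_k/2$ and $r_k$ contains at least $r_k^2/(20\kappa_k)$ lattice points. By Chernoff's bound, it contains at least $m$ centers of rank-$k$ clusters, except with probability $\exp(-e^{\kappa_k}/4)$. The $D$ lattices have at most $e^{C\kappa_D}$ points in $\Omega$. So with probability tending to one, this holds for all $k$ and for the annuli around all these points.

Build a tree using positions only. The origin has $m$ children of rank $D$. Each rank-$k$ cluster has $m$ children of every rank $l<k$. Children of rank $l$ are centered at distance between $r_l/2$ and $r_l$ from their parent.

Such a child and all its descendants are centered at distance between $r_l/4$ and $2r_l$ from the parent. Hence clusters along a branch are disjoint, as are siblings of the same rank. The tree lies in $\Omega$ and has at most $(Dm)^{D+1}=e^{O(D^2)}$ clusters.

With probability tending to one, the following also hold:

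- Every user in $\Omega$ has $\Delta_u\le\Delta$. This follows from (2) and a first-moment bound.
- Every disc of radius $\Delta$ centered in $\Omega$ has at most $C\Delta^2$ BSs. This follows from Poisson tail bounds.
- The conclusions of Lemma 4 hold for the users of the tree and the BSs within distance $\Delta$ of them. By the previous item, both sets have at most $Z$ elements.
- By Lemma 5 and Markov's inequality,
$$\sum_{u\in\Omega}\int(X_u-\kappa_D^2)^+dt\le1.\tag{10}$$

Assume all these events, and suppose that every user in $\Omega$ has rate at least $\tau$. We derive a contradiction. For a cluster $I$, let $X_I=\max_{u\in I}X_u$. Note that $2\sqrt{\kappa_D}+\Delta\le\min\{r_1,Z\}$, and that users of the tree are at distance at least one from every BS.

**2) Each cluster needs a high SIR.** Let $I$ have rank $k$. By the first claim of Lemma 4 with $r=Z$, fewer than $K_0$ of its users have $\mathrm{SIR}>Z^{4\bar\alpha+4N+9}$ in any mode. The second claim with $s=\tau/4$ then gives
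$$\sum_{u\in I}X_u\le\frac{\tau|I|}4\log_2e+C\tau^{-2}(\ln Z)^2+K_0X_I.$$
The middle term is $O(D^8)$, whereas $\tau|I|\ge\lambda_uD^9$. The left side integrates to at least $\tau|I|$. Hence
$$\int X_I\,dt\ge\frac{\lambda_u\tau\kappa_k}{2K_0}.\tag{11}$$

**3) Some sibling cannot rely on short bursts.** Consider $m$ siblings of rank $k$. By (9) and the first claim of Lemma 4 with $r=3r_k$, fewer than $K_0$ of them have $X_I>T_k$ in any mode. Together with (10), this gives
$$\sum_I\int(X_I-T_k)^+dt\le K_0\kappa_D^2+1\le m.$$
So one sibling has $\int(X_I-T_k)^+dt\le1$. By (11), this sibling is *good*, meaning that
$$\int\min\{X_I,T_k\}\,dt\ge c_1\tau\kappa_k,\qquad c_1=\frac{\lambda_u}{4K_0}.\tag{12}$$

**4) A chain that needs too much time.** Put
$$c_2=\frac{c_1}{5C_1},\qquad C_2=\max\Big\{1,\frac{2K_0}{c_2}\Big\},\qquad k_0=\Big\lceil\log_2\frac{4C_1}{c_1\tau}\Big\rceil.$$
For small $\tau$, we have $1\le k_0\le D/2$.

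Let $I$ be good and of rank $k>k_0$. Let $\pi_I(l)$ be the fraction of modes in which $X_I>T_l$. We claim that some $l<k$ satisfies
$$\pi_I(l)>c_2\tau(k-l).\tag{13}$$
Otherwise, since $T_{l+1}=2T_l$ and $\sum_{i\ge1}i2^{-i}=2$, we would have
$$\int\min\{X_I,T_k\}\,dt\le T_1+\sum_{l<k}T_l\pi_I(l)\le\frac{c_1\tau\kappa_k}4+2c_2\tau T_k<c_1\tau\kappa_k,$$
contrary to (12).

Start from a good child $I_1$ of the origin, of rank $k_1=D$. Given $I_i$ of rank $k_i>k_0$, choose $k_{i+1}<k_i$ by (13), and let $I_{i+1}$ be a good child of that rank. Stop when the rank is at most $k_0$. Summing (13) over the nonterminal clusters gives
$$\sum_i\pi_{I_i}(k_{i+1})>c_2\tau(D-k_0)\ge K_0.$$
So in some mode, at least $K_0$ of these clusters have $X_{I_i}>T_{k_{i+1}}$. Pick a maximizing user from each of $K_0$ such clusters. All of them have $\mathrm{SIR}\ge1$.

For any two of these users, from $I_i$ and $I_{i'}$ with $i<i'$, the four user–BS distances lie in $[1,3r_{k_{i+1}}]$. The product of their SIRs exceeds $2^{T_{k_{i+1}}}-1$. By (9), this contradicts the first claim of Lemma 4.

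Thus, with probability at least $1/2$, some user in $\Omega$ has rate below $\tau$. By stationarity,
$$1-\mathcal R(\tau)\ge\frac1{18\pi\lambda_ur_D^2}\ge\exp(-CD^{10}2^D)\ge\exp(-e^{C/\tau}).\qquad∎$$
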